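\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Amalgams and Free Lie Subalgebras Force Infinite Inversion Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the coproduct of two (skew) fields over a common subfield
is either an Ore domain or has infinite inversion height in its
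universal field of fractions.

We deduce that any crossed product of a field by an ordered group has
infinite inversion height in its Malcev-Neumann series ring, provided
that the group is a nondegenerate amalgam or a non-ascending HNN
extension. The same holds for Hughes-free fields of fractions of locally
indicable groups. For a torsion-free one-relator group, the height is
finite if and only if the group is solvable.

We also prove that if a Lie algebra contains a nonabelian free
subalgebra, then every crossed product of a field by its enveloping
algebra has infinite inversion height in the field of fractions of Cohn
and Lichtman.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a (skew) field, $G$ an ordered group and $KG$ a crossed
product. The inversion height of $KG$ measures how many nested
inversions are needed to express the elements of the subfield that $KG$
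generates in the Malcev-Neumann series ring $K((G))$. If $KG$ is an Ore
domain, one inversion is enough. B.~H.~Neumann conjectured
\cite[p.~215]{Neumann} that there is no bound for the group algebra of a
nonabelian free group. Over a commutative field this was proved by
Reutenauer \cite{Reutenauer} in infinite rank, and by Herbera and
S\'anchez \cite{HS} in finite rank. One would like to know how far the
phenomenon extends:

\medskip
\begin{enumerate}[\ \ (Q)]
\item Is the inversion height infinite whenever the Ore condition fails?
\end{enumerate}
\medskip

For group algebras that are domains, the Ore condition is equivalent to
amenability \cite{BK}. The question can also be asked for an enveloping
algebra inside its canonical field of fractions, and for a coproduct of
fields inside its universal field of fractions. The choice of the field
matters, since the free algebra has fields of fractions of heights one
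and two \cite{HS07}.

Herbera and S\'anchez obtained infinite height for several other groups
and Lie algebras, among them free products of nilpotent ones
\cite[Sections~5 and~8]{HS}. In each case they apply Reutenauer's
theorem to a subnormal free subgroup or to a free ideal. They also ask
what happens over a noncommutative field of coefficients. We prove the
following results, in which the coefficients and the crossed products
are arbitrary.

\medskip
\begin{enumerate}[\ \ (A)]
\item The answer to (Q) is affirmative for every coproduct of two fields
over a common subfield (Theorem~\ref{theo:coproduct}).
\item The inversion height of $KG$ is infinite if $G$ is an amalgam
$A*_CB$ with $[A:C]\geq3$ and $[B:C]\geq2$, a non-ascending HNN
extension, or a nonabelian locally free group
(Theorem~\ref{theo:groups}). This holds more generally in the
Hughes-free field of a locally indicable group. It answers (Q) for
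torsion-free one-relator groups (Corollary~\ref{coro:onerelator}).
\item The inversion height of $K*U(L)$ is infinite for every Lie algebra
$L$ that contains a nonabelian free subalgebra
(Theorem~\ref{theo:lie}). This answers (Q) for symmetrizable Kac-Moody
algebras of indecomposable type (Corollary~\ref{coro:km}).
\end{enumerate}
\medskip

No condition is imposed on the vertex and edge groups in (B), nor on the
way the free subalgebra sits inside $L$ in (C). Reutenauer's theorem is
not used, so we also obtain a new proof of Neumann's conjecture.

In Section~\ref{sec:dimension}, we attach an integer $\delta(Z)$ to each
finite-dimensional subspace $Z$ of a field. An element of height $h$ can
be reached by a chain of subspaces along which $\delta\leq h+1$. In
Section~\ref{sec:coproducts}, we write down a system of linear equations
whose nonzero solutions cannot be reached in this way. Groups are
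treated in Section~\ref{sec:groups}. In Section~\ref{sec:lie}, we
contract a Lie algebra onto a semidirect product and show that residues
do not increase inversion height. The latter is an analogue of
\cite[Proposition~3.4]{HS} that needs no field of coefficients.

Several ideas come from elsewhere. Bounding nested operations by the
connectivity of a linear system goes back to Eggan's work on star height
\cite{Eggan}, and it underlies \cite{Reutenauer}. Our chains imitate the
path-width of a graph, and $\delta$ is a predimension of the kind used
by Hrushovski \cite{Hrushovski}. The derivation in
Lemma~\ref{lem:universal} comes from the theory of Bergman and Dicks
\cite{BD}.

We do not settle (Q) in general. In particular, we do not know whether
the analogue of (C) holds for all ordered groups that contain a
nonabelian free subgroup.

\section{Preliminaries}

Rings are associative with $1$, and fields need not be commutative.
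Vector spaces are left vector spaces unless we say otherwise. The
numbering of results in \cite{HS} is that of the arXiv version.

\subsection{Inversion height}\label{sub:height}
Let $R$ be a subring of a field $D$. Put $R^{(0)}=R$, and let
$R^{(h+1)}$ be the subring of $D$ generated by $R^{(h)}$ and the
inverses of its nonzero elements. The union of the $R^{(h)}$ is the
subfield generated by $R$. The \emph{inversion height} of $R$ in $D$ is
the least $h$ for which $R^{(h)}$ is a field, and it is $\infty$ if
there is no such $h$. A left or right Ore domain has height at most one.

The operation $R\mapsto R^{(h)}$ preserves inclusions and directed
unions. By Gaussian elimination, if an $r\times r$ matrix over $R^{(h)}$
is invertible over $D$, then its inverse has entries in $R^{(h+r)}$.

\subsection{Universal fields and coproducts}
An $r\times r$ matrix is \emph{full} if it is not the product of an
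$r\times(r-1)$ matrix and an $(r-1)\times r$ matrix. A fir has a
universal field of fractions, namely its universal localization at the
set of full matrices. If $K_1$ and $K_2$ are fields with a common
subfield $K_0$, the ring coproduct $K_1\sqcup_{K_0}K_2$ is a fir. See
\cite[Chapters~4 and~5]{Cohn}.

\subsection{Crossed products of groups}\label{sub:groups}
We denote the basis of a crossed product $KG$ by
$\{\bar g\mid g\in G\}$. Suppose that $G$ is locally indicable and that
$KG$ has a Hughes-free field of fractions. This field is unique
\cite{Hughes}, and we denote it by $K(G)$. For $H\leq G$, the subfield
generated by $KH$ is $K(H)$. If $G$ is ordered, then $K(G)$ exists and
is the subfield of $K((G))$ generated by $KG$. It also exists for all
group algebras of locally indicable groups over commutative fields of
characteristic zero \cite{JL}. We shall use three facts.

\begin{enumerate}[\rm(H1)]
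\item Elements $\bar g$ from distinct cosets $Hg$ are left linearly
independent over $K(H)$ \cite[Corollary~8.3]{Grater}. By symmetry, those
from distinct cosets $gH$ are right linearly independent.
\item If $G=A*_CB$, then $K(G)$ is the universal field of fractions of
$K(A)\sqcup_{K(C)}K(B)$ \cite[Section~7]{FSP}.
\item If $N\trianglelefteq G$ and $G/N\cong\Z$, then the inversion height
of $KG$ in $K(G)$ is at least that of $KN$ in $K(N)$. This is
\cite[Proposition~3.5]{HS}, because by (H1) $K(G)$ is the Ore field of a
skew Laurent polynomial ring over $K(N)$.
\end{enumerate}
For ordered groups we shall not need (H2). If $G$ is amenable, then $KG$
is an Ore domain \cite[Theorem~2.6]{Linnell}.

\subsection{Crossed products of Lie algebras}\label{sub:lie}
Let $L$ be a Lie algebra over a commutative field $k$, let $K$ be a field
with $k$ as a central subfield, and let $R=K*U(L)$ be a crossed product
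as in \cite[Section~6]{HS}. It is generated by $K$ and a copy
$\{\bar u\mid u\in L\}$ of $L$, and the standard monomials form a left
and a right $K$-basis.

We recall Lichtman's construction \cite{Lichtman}. Let $\RR$ be a ring
with a central non-zero-divisor $s$, such that $\bigcap_n s^n\RR=0$ and
$\RR/s\RR$ is an Ore domain. The elements not divisible by $s$ form an
Ore set of non-zero-divisors in each $\RR/s^n\RR$. The inverse limit
$\widehat\RR$ of the localizations contains $\RR$, and
$\widehat\RR[s^{-1}]$ is a field. An embedding of two such rings that
fixes $s$ and is injective modulo $s$ extends to these fields.

The \emph{Rees ring} $\RR$ of $R$ is the subring of $R[s]$ generated by
$K[s]$ and the elements $s\bar u$. Modulo $s$ it is a polynomial ring
over $K$. The \emph{canonical field of fractions} $\D(R)$, due to Cohn
and Lichtman, is the subfield of $\widehat\RR[s^{-1}]$ generated by $R$.

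\section{Inversion height and linear dimension}\label{sec:dimension}

Let $K_1$ and $K_2$ be subfields of a field $D$, with a common subfield
$K_0$. For a finite-dimensional $K_0$-subspace $Z$ of $D$, put
$$\delta(Z)=\dim_{K_1}K_1Z+\dim_{K_2}K_2Z-\dim_{K_0}Z.$$
We say that $K_1$ and $K_2$ are in \emph{free position} over $K_0$ if
$\delta(Z)\geq1$ for every $Z\neq0$.

Clearly $\delta(K_0)=1$, and $\delta(Zf)=\delta(Z)$ for $f\neq0$. Since
$K_i(Z\cap Z')\subseteq K_iZ\cap K_iZ'$, we have
\begin{equation}\label{eq:submodular}
\delta(Z+Z')\leq\delta(Z)+\delta(Z')-\delta(Z\cap Z').
\end{equation}

\begin{lem}\label{lem:chain}
Let $K_1$ and $K_2$ be in free position over $K_0$, and let $R$ be the
ring they generate. For every finite subset $F$ of $R^{(h)}$, there is a
chain of subspaces $K_0=Z_0\subseteq\dots\subseteq Z_q$ with
$F\subseteq Z_q$, such that
\begin{equation}\label{eq:chain}
\dim Z_{i+1}/Z_i\leq1,\qquad\delta(Z_i)\leq h+1,\qquad\delta(Z_q)=1.
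\end{equation}
\end{lem}

\begin{proof}
Call a chain that starts at $K_0$ and satisfies \eqref{eq:chain} an
$h$-chain. Let $S_h$ be the union of the last terms of all $h$-chains.
Take two $h$-chains $(Z_i)_{i\leq q}$ and $(Z'_j)_{j\leq p}$, and let
$0\neq g\in Z_q$. As $g\in Z_q\cap Z'_jg$, \eqref{eq:submodular} gives
$\delta(Z_q+Z'_jg)\leq\delta(Z'_j)$. Hence
$$Z_0\subseteq\dots\subseteq Z_q=Z_q+Z'_0g\subseteq\dots\subseteq
Z_q+Z'_pg$$
is an $h$-chain. The case $g=1$ shows that $S_h$ is an additive group,
and that each of its finite subsets lies in the last term of a single
$h$-chain. The general case shows that $S_h$ is a ring.

If $a\in K_1\cup K_2$, then $\delta(K_0+K_0a)=1$. Thus $R\subseteq S_0$.
If $0\neq f\in Z_q$, then
$$K_0\subseteq K_0+Z_0f^{-1}\subseteq\dots\subseteq
K_0+Z_qf^{-1}=Z_qf^{-1}$$
is an $(h+1)$-chain, again by \eqref{eq:submodular}. Its last term
contains $f^{-1}$. By induction, $R^{(h)}\subseteq S_h$.
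\end{proof}

We have two sources of fields in free position.

\begin{lem}\label{lem:universal}
Let $R_1$ and $R_2$ be rings containing a field $K_0$, and suppose that
$R=R_1\sqcup_{K_0}R_2$ is a fir with universal field of fractions $D$.
Then the subfields $K_1$ and $K_2$ generated by $R_1$ and $R_2$ are in
free position over $K_0$.
\end{lem}

\begin{proof}
Put $\Omega=D\otimes_{K_0}D$. There is a derivation
$\partial\colon R\to\Omega$ that vanishes on $R_1$ and sends $b\in R_2$
to $b\otimes1-1\otimes b$, because the two rules agree on $K_0$. The
morphism $r\mapsto(r,\partial r)$ from $R$ to the square-zero extension
$D\oplus\Omega$ inverts the full matrices. Hence $\partial$ extends to
$D$. A derivation is determined on inverses, so the two rules remain
valid on $K_1$ and $K_2$. It follows that $z\mapsto\partial z$ is left
$K_1$-linear and that $z\mapsto\partial z+1\otimes z$ is left
$K_2$-linear.

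Let $Z\neq0$, and consider the diagonal $D$-linear map
$$\beta\colon D\otimes_{K_0}Z\longrightarrow
(D\otimes_{K_1}K_1Z)\oplus(D\otimes_{K_2}K_2Z).$$
Its composite with
$(f\otimes z,f'\otimes z')\mapsto f'(\partial z'+1\otimes z')-f\partial z$
is the inclusion of $D\otimes_{K_0}Z$ in $\Omega$, so $\beta$ is
injective. It is not surjective, since its image is killed by the
nonzero map $(f\otimes z,f'\otimes z')\mapsto fz-f'z'$. Thus
$\delta(Z)\geq1$.
\end{proof}

\begin{lem}\label{lem:series}
Let $G=A*_CB$ be an ordered group and $KG$ a crossed product. Then
$K((A))$ and $K((B))$ are in free position over $K((C))$ inside $K((G))$.
\end{lem}

\begin{proof}
Write $\nu(f)=\min\supp f$. Let $H\leq G$, and let $V$ be a
finite-dimensional $K((H))$-subspace of $K((G))$. We claim that
$\nu(V\setminus\{0\})$ is the union of exactly $\dim V$ cosets $Hg$.

Series whose values lie in distinct cosets are independent over
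$K((H))$. Choose a maximal family $z_1,\dots,z_d\in V$ of this kind, with
$g_i=\nu(z_i)$. Restricting supports gives a linear map
$p\colon V\to\bigoplus_iK((H))\bar g_i$. The $p(z_i)$ have the values
$g_i$, so $p$ is surjective. By maximality, $p$ is injective. This proves
the claim.

Now let $Z\neq0$ be a finite-dimensional $K((C))$-subspace. The cosets
$Cg$ in $\nu(Z\setminus\{0\})$ are $\dim Z$ edges of the Bass-Serre tree.
By the claim, their endpoints $Ag$ and $Bg$ number at most
$\dim K((A))Z+\dim K((B))Z$. A finite nonempty forest has more vertices
than edges, so $\delta(Z)\geq1$.
\end{proof}

\section{Coproducts of fields}\label{sec:coproducts}

We keep the fields $K_0$, $K_1$, $K_2$ and $D$. An \emph{admissible pair}
consists of two elements with given factorizations
$$x=a_m\cdots a_2a_1,\qquad y=b_m\cdots b_2b_1,$$
where $m\geq2$ is even and the following conditions hold.
\begin{enumerate}[\rm(a)]
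\item The factors $a_i$, $b_i$ lie in $K_1\setminus K_0$ for odd $i$, and
in $K_2\setminus K_0$ for even $i$.
\item The elements $1,a_1,b_1$ are left linearly independent over $K_0$.
\item If $i$ is the largest index with $a_i\neq b_i$, then $1,a_i,b_i$
are right linearly independent over $K_0$.
\end{enumerate}

Fix $n\geq2$, and put $\ell_1=2$ and $\ell_{i+1}=2\ell_i+n$. Let
$\sigma_i(x,y)=\sum_uu^2$, where $u$ runs over the $2^{\ell_i}$ formal
words of length $\ell_i$ in $x$ and $y$. We study the system
\begin{equation}\label{eq:system}
\sum_{j=1}^nx^jy^{n-j}\,\sigma_i(x,y)\,\psi_j=0\qquad(1\leq i\leq n-1).
\end{equation}
It has more unknowns than equations, so it has a nonzero solution in any
field that contains $x$ and $y$.

\subsection{Triples on a tree}
A \emph{triple} $Y=(Y_0,Y_1,Y_2)$ consists of finite-dimensional
$K_i$-spaces $Y_i$, with $K_0$-linear maps $\alpha_1\colon Y_0\to Y_1$
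and $\alpha_2\colon Y_0\to Y_2$. Subtriples and quotients are defined
componentwise. The function
$$\chi(Y)=\dim Y_1+\dim Y_2-\dim Y_0$$
is additive on short exact sequences.

Fix an admissible pair, and call the sequences $\bx=(a_m,\dots,a_1)$ and
$\by=(b_m,\dots,b_1)$ \emph{blocks}. Let $\mathcal T$ be the tree whose
vertices are the terminal segments $w$, including the empty one, of the
concatenations of $\ell_n$ blocks. An edge joins $dw$ to $w$ for each
letter $d$ such that $dw$ is a vertex. Since $a_1\neq b_1$, the blocks of
$w$ can be read from the right. A vertex of length $l<m\ell_n$ therefore
has two extensions, $a_1w$ and $b_1w$, if $m$ divides $l$, and it has one
extension otherwise. The \emph{type} of a vertex of length $l$ is
$\tau(l)$, where $\tau(l)=1$ for even $l$ and $\tau(l)=2$ for odd $l$.

We define a triple $T$ on $n$ copies of $\mathcal T$, indexed by
$1\leq j\leq n$. The space $T_0$ has a basis of \emph{edges} $e(w,j)$,
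with $w$ nonempty. For $i=1,2$, the space $T_i$ has a basis of
\emph{vertices} $v(w,j)$, with $w$ of type $i$. If $w$ has length $l$,
then
$$\alpha_{\tau(l+1)}\,e(dw,j)=v(dw,j),\qquad
\alpha_{\tau(l)}\,e(dw,j)=d\,v(w,j).$$
By (a) and (b),
\begin{equation}\label{eq:star}
\parbox{0.85\textwidth}{$\alpha_i$ sends the edges at a vertex $v$ of
type $i$ to $K_0$-linearly independent multiples of $v$.}
\end{equation}

Each nonempty subtree $\mathcal S$ spans a subtriple $T_{\mathcal S}$
with $\chi(T_{\mathcal S})=n$. For every subtriple $Y$ of $T$,
\begin{equation}\label{eq:monotone}
\mathcal S\subseteq\mathcal S'\quad\Longrightarrow\quad
\chi(Y\cap T_{\mathcal S})\leq\chi(Y\cap T_{\mathcal S'}).
\end{equation}
To see this, we may suppose that $\mathcal S'$ has one more edge and one
more vertex than $\mathcal S$. Then $T_{\mathcal S'}/T_{\mathcal S}$
reduces to a map $K_0^n\to K_i^n$, $z\mapsto zd$, with $d\neq0$. It takes
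$K_0$-independent vectors to $K_i$-independent ones, so all its
subtriples have $\chi\geq0$.

Let $T(l)$ be spanned by the edges and vertices of length at most $l$.
For a subtriple $Y$, put $Y(l)=Y\cap T(l)$, and for $l\geq1$ put
$$r_l=\chi(Y(l))-\chi(Y(l-1))\geq0.$$
Let $P_l$ and $P'_l$ be the spaces formed by the components of length $l$
of the elements of $Y(l)_0$ and $Y(l)_{\tau(l)}$, respectively.
Identifying $e(w,j)$ with $v(w,j)$, we have $K_{\tau(l)}P_l\subseteq P'_l$
and $r_l=\dim P'_l-\dim P_l$. Hence $r_l=0$ means that
$P'_l=K_{\tau(l)}P_l$.

\begin{lem}\label{lem:descent}
Let $l$ be a positive multiple of $m$, and suppose that
$r_l=\dots=r_{l+m-1}=0$. Let $J$ and $J'$ be sets of pairs $(w,j)$, with
$w$ of length $l$, such that
$$\sum_Je(\bx w,j)+\sum_{J'}e(\by w,j)\in P_{l+m}.$$
Then $\sum_Je(w,j)$ and $\sum_{J'}e(w,j)$ belong to $P_l$.
\end{lem}

\begin{proof}
We first remove a single letter. Suppose that $r_p=0$, and put
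$i=\tau(p)$. Let $c,c'\in K_i$ be such that $1,c,c'$ are right
independent over $K_0$, and suppose that
$$\sum_Ie(cw,j)+\sum_{I'}e(c'w,j)\in P_{p+1}.$$
Choose $z\in Y(p+1)_0$ with this component of length $p+1$. No vertex of
length $p+1$ has type $i$, so $\alpha_iz\in Y(p)_i$. Its component of
length $p$ is
$$z_p+c\sum_Iv(w,j)+c'\sum_{I'}v(w,j)\in P'_p=K_iP_p,$$
where $z_p$ has coordinates in $K_0$. Take a right $K_0$-linear map
$\varphi\colon K_i\to K_0$ with $\varphi(c)=1$ and
$\varphi(1)=\varphi(c')=0$. Applied to each coordinate, $\varphi$ maps
$K_iP_p$ into $P_p$. Therefore $\sum_Ie(w,j)\in P_p$, and likewise for
$I'$. If $I'$ is empty, the same argument works assuming only that
$c\notin K_0$.

Now remove the letters of the blocks from the left. As long as $\bx$ and
$\by$ agree, a single letter occurs. At the first place where they
differ, (c) allows us to separate the two sums. From then on a single
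letter occurs in each of them.
\end{proof}

The equations \eqref{eq:system} correspond to the elements
$$\rho_i=\sum_{j=1}^n\sum_{\bu}e(\bx^j\by^{n-j}\bu\bu,j)\in T_0
\qquad(1\leq i\leq n-1),$$
where $\bu$ runs over the concatenations of $\ell_i$ blocks. Let $W$ be
the subspace of $T_0$ spanned by $e(\bx,1),\dots,e(\bx,n)$.

\begin{prop}\label{prop:gap}
Let $Y$ be a subtriple of $T$ with $\rho_1,\dots,\rho_{n-1}\in Y_0$, and
put $s=\dim(Y_0\cap W)$. Then
$$\chi(Y)\geq n+\min\Bigl\{s-1,\ \frac{n-s}6\Bigr\}.$$
\end{prop}

\begin{proof}
Consider the $n-1$ disjoint intervals $m\ell_i\leq l<m\ell_{i+1}$, which
all lie above $m$.

\smallskip
\noindent\underline{Case 1:} Each interval contains some $l$ with
$r_l\geq1$.

By \eqref{eq:monotone},
$\chi(Y(m))\geq\chi(Y\cap T_{\{\bx\}})\geq s$. Hence $\chi(Y)\geq s+n-1$.

\smallskip
\noindent\underline{Case 2:} For some $i$, the numbers $r_l$ vanish on
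the $i$-th interval.

We have $\rho_i\in P_{m\ell_{i+1}}$, and the first $n+\ell_i$ blocks of a
term of $\rho_i$ determine $j$ and $\bu$. Put $l=m\ell_i$. Applying
Lemma~\ref{lem:descent} $n+\ell_i$ times, we find that $P_l$ contains
every $e(\bu,j)$. Thus $T(l)=Y(l)+T(l-1)$.

Put $N=T(l)/Y(l)$. Then $N_1$ and $N_2$ are spanned by images of vertices
of length less than $l$, and each such vertex has at least two edges in
$T(l)$. Choose a basis of $N_2$ among these images. By \eqref{eq:star},
the edges at the chosen vertices are independent in $N_0$, so
\begin{equation}\label{eq:side2}
\dim N_0-2\dim N_2\geq0.
\end{equation}

The vertices $v(\bx,j)$ have type $1$, and each has three edges in
$T(l)$. Let $V\subseteq N_1$ be spanned by the images of these vertices,
and $\Theta\subseteq N_0$ by the images of their edges. Then
$\alpha_1\Theta\subseteq V$. The same argument, applied to $V$ and to
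$N_1/V$, gives
$$\dim\Theta\geq3\dim V,\qquad\dim N_0/\Theta\geq2\dim N_1/V.$$
Moreover, $\Theta$ contains the image of $W$, which has dimension $n-s$.
Therefore
\begin{equation}\label{eq:side1}
\dim N_0-2\dim N_1\geq\dim\Theta-2\dim V\geq\frac{\dim\Theta}3
\geq\frac{n-s}3.
\end{equation}
Adding \eqref{eq:side2} and \eqref{eq:side1}, we get
$-\chi(N)\geq(n-s)/6$. Finally,
$\chi(Y)\geq\chi(Y(l))=n-\chi(N)$.
\end{proof}

\subsection{Elements of large inversion height}

\begin{theo}\label{theo:system}
Let $K_1$ and $K_2$ be in free position over $K_0$ in $D$, let $R$ be the
ring they generate, and let $(x,y)$ be an admissible pair. Let $h\geq0$
and $n=7h+3$. Then every nonzero solution $\psi\in D^n$ of
\eqref{eq:system} has a coordinate outside $R^{(h)}$.
\end{theo}

\begin{proof}
Define a morphism $\pi\colon T\to(D,D,D)$ by sending $e(w,j)$ and
$v(w,j)$ to $d_l\cdots d_1\psi_j$, where $w=(d_l,\dots,d_1)$. By
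\eqref{eq:system}, $\pi(\rho_i)=0$ for all $i$.

For a finite-dimensional $K_0$-subspace $Z$ of $D$, put
$\widehat Z=(Z,K_1Z,K_2Z)$ and $Y=\pi^{-1}(\widehat Z)$. Then $Y_0$
contains the $\rho_i$, and $T/Y\cong(\pi T+\widehat Z)/\widehat Z$. The
first component of $\pi T+\widehat Z$ is nonzero, so
$\chi(\pi T+\widehat Z)\geq1$ by free position. It follows that
$\chi(Y)\leq n+\delta(Z)-1$. Writing
$s(Z)=\dim\{z\in W\mid\pi(z)\in Z\}$, we deduce from
Proposition~\ref{prop:gap} that
\begin{equation}\label{eq:key}
\min\Bigl\{s(Z)-1,\ \frac{n-s(Z)}6\Bigr\}\leq\delta(Z)-1.
\end{equation}
In particular, $s(0)=0$.

Suppose that all the $\psi_j$ lie in $R^{(h)}$. By Lemma~\ref{lem:chain},
there is a chain $0\subseteq Z_0\subseteq\dots\subseteq Z_q$ satisfying
\eqref{eq:chain} whose last term contains all the $x\psi_j$. Along this
chain, $s$ goes from $0$ to $n$ in steps of at most one. Hence
$s(Z_i)=h+2$ for some $i$. For $Z=Z_i$, the left-hand side of
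\eqref{eq:key} is $h+1/6$ and the right-hand side is at most $h$, a
contradiction.
\end{proof}

\begin{theo}\label{theo:coproduct}
Let $K_1$ and $K_2$ be fields with a common proper subfield $K_0$, and let
$R=K_1\sqcup_{K_0}K_2$. If $K_1$ and $K_2$ both have left dimension two
over $K_0$, or both have right dimension two, then $R$ is left or right
Ore and has inversion height at most one. In all other cases, the
inversion height of $R$ in its universal field of fractions is infinite.
\end{theo}

\begin{proof}
Suppose that both left dimensions are two. Put $F_0=K_0$, and let
$F_l=K_1K_2K_1\cdots$ be the additive span of the products with $l$
alternating factors. Then $F_{l+1}=F_l+F_lc$ for an element $c$ with
$F_{l-1}c\subseteq F_l$. Hence $\dim F_{l+1}/F_l\leq1$ for all $l$. If
$f,g\in F_d$ were nonzero with $Rf\cap Rg=0$, we would have
$\dim F_{l+d+1}\geq2\dim F_l$ for all $l$, which is impossible. So $R$ is
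left Ore. The case of right dimensions is symmetric.

In the remaining cases, we may suppose that $K_1$ contains left
independent elements $1,a,a'$. Also, $K_1$ or $K_2$ contains right
independent elements $1,c,c'$. If $c,c'\in K_2$, the pair $(ca,c'a')$ is
admissible. If $c,c'\in K_1$, the pair $(bcba,bc'ba')$ is admissible for
any $b\in K_2\setminus K_0$. Now apply Lemma~\ref{lem:universal} and
Theorem~\ref{theo:system}.
\end{proof}

\section{Crossed products of groups}\label{sec:groups}

In this section, $G$ is a locally indicable group and $KG$ is a crossed
product that has a Hughes-free field of fractions $K(G)$. For instance,
$G$ may be any ordered group and $KG$ any crossed product. Inversion
heights are taken in $K(G)$.

\begin{lem}\label{lem:index}
If $H$ has finite index $r$ in $G$, then
$(KG)^{(h)}\cap K(H)\subseteq(KH)^{(rh)}$.
\end{lem}

\begin{proof}
Let $N$ be the normal core of $H$. The ring $\sum_{g\in G}K(N)\bar g$ is a
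domain of finite dimension over $K(N)$, so it equals $K(G)$. By (H1),
coset representatives $\bar g_1=1,\bar g_2,\dots,\bar g_r$ therefore form
a basis of $K(G)$ over $K(H)$. Right multiplication gives a morphism
$\theta\colon K(G)\to M_r(K(H))$ with $\theta(KG)\subseteq M_r(KH)$. By
\S\ref{sub:height} and induction, $\theta$ maps $(KG)^{(h)}$ into
$M_r((KH)^{(rh)})$. An element $f\in K(H)$ is the $(1,1)$ entry of
$\theta(f)$.
\end{proof}

\begin{theo}\label{theo:groups}
The inversion height of $KG$ is infinite if $G$ has a subgroup of finite
index of one of the following kinds:
\begin{enumerate}[\rm(i)]
\item an amalgam $A*_CB$ with $[A:C]\geq3$ and $[B:C]\geq2$;
\item an HNN extension $\langle A,t\mid t^{-1}Ct=C'\rangle$ with
$C\neq A$ and $C'\neq A$;
\item a nonabelian locally free group, or a group having such a normal
subgroup with infinite cyclic quotient.
\end{enumerate}
\end{theo}

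\begin{proof}
By Lemma~\ref{lem:index}, we may suppose that $G$ itself is of one of
these kinds.

(i) If $G$ is ordered, put $D_H=K((H))$ for $H\leq G$. Otherwise put
$D_H=K(H)$. The fields $D_A$ and $D_B$ are in free position over $D_C$,
by Lemma~\ref{lem:series} in the first case and by (H2) and
Lemma~\ref{lem:universal} in the second. The ring they generate contains
$KG$.

Choose $b\in B\setminus C$, and choose $a,a',c,c'\in A$ such that
$C,Ca,Ca'$ are distinct and $C,cC,c'C$ are distinct. The pair
$$x=\bar b\bar c\bar b\bar a,\qquad y=\bar b\bar c'\bar b\bar a'$$
is admissible, by (H1) or by considering supports. The system
\eqref{eq:system} has a nonzero solution in $K(G)$. By
Theorem~\ref{theo:system}, $(KG)^{(h)}\neq K(G)$ for every $h$.

(ii) Put $A_i=t^{-i}At^i$. The normal closure $N$ of $A$ is the tree
product of the $A_i$ along a line. Thus $N=N_-*_{C'}N_+$, where $N_-$ and
$N_+$ are generated by the $A_i$ with $i\leq0$ and $i\geq1$,
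respectively. The inclusions $C'<A_0<N_-$ and $C'<A_1$ are proper, so $N$
is as in (i). Now apply (H3).

(iii) By (H3), we may suppose that $G$ is locally free. The elements that
we exhibit have to work for all finitely generated subgroups of $G$ at
once. Let $H$ be a free subgroup with basis $\{u,v\}$. For each
$g\in\{u,v,uv\}$, fix a conjugate $g'$ of $g$ in $H$ that does not commute
with $g$. Consider the nine noncommuting pairs
\begin{equation}\label{eq:nine}
(p,q)=(g,g'),\qquad(g,g'^{-1}),\qquad(g'g,\,g'^{-1}g).
\end{equation}
Fix $h$, and put $n=7h+3$. For each pair, choose a nonzero solution in
$K(H)$ of \eqref{eq:system}, with $x=\bar p\bar q$ and $y=\bar q\bar p$.
Suppose that the coordinates of all nine solutions lie in $(KG)^{(h)}$.
Then they lie in $(KF)^{(h)}$ for some finitely generated free subgroup
$F\supseteq H$.

Write $F=F'*F''$, where $F'$ is a free factor of least rank containing
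$H$. Write $F'=A*B'$ with $A,B'\neq1$, and put $B=B'*F''$. If $H$ were
conjugate into $A$ or $B$, the retraction onto $F'$ would show that $H$
lies in a conjugate of $A$ or $B'$. This contradicts the choice of $F'$.
So $H$ fixes no vertex of the Bass-Serre tree of $F=A*B$. By
\cite[\S I.6.5]{Serre}, some $g\in\{u,v,uv\}$ is hyperbolic.

We claim that the members of some pair in \eqref{eq:nine} have axes with
a common edge, along which they translate in the same direction. If the
axes of $g$ and $g'$ share an edge, one of the first two pairs will do.
Otherwise, let $o$ be the vertex of the axis of $g$ nearest to the axis
of $g'$. The geodesic from $g^{-1}o$ to $g'o$ passes through $o$, and its
translate by $g'g$ continues it without backtracking. So the axis of
$g'g$ runs from $g^{-1}o$ to $o$. The same holds for $g'^{-1}g$, and the
claim follows.

After a simultaneous conjugation in $F$, the elements $p$ and $q$ are
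therefore reduced words of even length in $A*B$ that end in the same
factor. Then $pq$ and $qp$ are distinct reduced words of the same even
length. Conjugating by their longest common terminal segment, we make
their last letters distinct. We may suppose that these letters lie in
$A$. Thus, for some $f\in F$, the pair
$(\bar fx\bar f^{-1},\bar fy\bar f^{-1})$ is admissible for
$K\subseteq D_A,D_B$, with the notation of (i) applied to $F$. Here any
scalars are absorbed in the last factors. If $\psi$ is the solution
chosen for $(x,y)$, then $\bar f\psi$ is a nonzero solution for the
conjugate pair, with coordinates in $(KF)^{(h)}$. This contradicts
Theorem~\ref{theo:system}.
\end{proof}

Torsion-free one-relator groups are locally indicable \cite{Brodskii}.
The next result therefore applies to all their group algebras over
commutative fields of characteristic zero.

\begin{coro}\label{coro:onerelator}
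Let $G$ be a torsion-free one-relator group. The inversion height of $KG$
is at most one if $G$ is solvable, and it is infinite otherwise.
\end{coro}

\begin{proof}
If $G$ is solvable, then $KG$ is an Ore domain. Suppose that it is not
solvable. After a change of basis, some generator has exponent sum zero
in the relator. Hence $G$ is an HNN extension whose associated subgroups
are free, possibly trivial \cite[\S IV.5]{LS}. If both are proper
subgroups of the base, Theorem~\ref{theo:groups}(ii) applies. Otherwise
the base is free and its normal closure is an ascending union of
conjugates of it. This normal closure is locally free, and it is not
abelian because $G$ is not solvable. So Theorem~\ref{theo:groups}(iii)
applies.
\end{proof}

\begin{coro}
Let $G$ be finitely presented, and suppose that $KG$ has finite inversion
height. Then each epimorphism $G\to\Z$ comes, up to sign, from an
ascending HNN extension with finitely generated base.
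\end{coro}

\begin{proof}
By \cite[Theorem~A]{BS}, the epimorphism comes from an HNN extension with
finitely generated base. Now apply Theorem~\ref{theo:groups}(ii).
\end{proof}

\begin{rem}
A group that maps onto $\Z*\Z$ is an amalgam as in
Theorem~\ref{theo:groups}(i), so the theorem covers large groups. The
fundamental group of a compact $3$-manifold is large or virtually
solvable \cite{AFW}, and the same is true of virtually special groups
\cite{AM}. Hence (Q) has an affirmative answer for the locally indicable
groups in these two classes.
\end{rem}

\section{Crossed products of Lie algebras}\label{sec:lie}

\subsection{Inversion height of residues}
Let $Q$ be a field with a valuation $v\colon Q^\times\to\Z$ and a central
element $t$ with $v(t)=1$. Let $\OO$ be the valuation ring, and let
$f\mapsto f^\circ$ be the map from $\OO$ onto its residue field
$\overline Q$.

\begin{prop}\label{prop:residue}
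Let $\A$ be a subring of $\OO$ with $t\in\A$ and $\A\cap t\OO=t\A$. Let
$S$ be a subring of $\overline Q$ containing $\A^\circ$. Suppose that
\begin{enumerate}[\rm(i)]
\item for each finite $F\subseteq S$, there are
$\omega,\omega'\in\A^\circ$, invertible in $S$, such that $\omega F$ and
$F\omega'$ are contained in $\A^\circ$;
\item every full matrix over $S$ is invertible over $\overline Q$.
\end{enumerate}
If $f\in\OO\cap\A[t^{-1}]^{(h)}$, then $f^\circ\in S^{(h)}$.
\end{prop}

\begin{proof}
Let $\Sigma_h$ be the set of square matrices over $\A$ whose residues are
invertible over $S^{(h)}$. These matrices are invertible over the local
ring $\OO$. Let $\OO_h$ be the set of elements $uAw$ such that
$A^{-1}\in\Sigma_h$, $u$ is a row over $\A$ and $w$ is a column over
$\A$. Since $\Sigma_h$ is closed under forming block triangular matrices,
$\OO_h$ is a ring. It contains $\A$, and its residues lie in $S^{(h)}$.

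Let $f=uB^{-1}w$ with $B\in\Sigma_h$, and put
$X=\left(\begin{smallmatrix}B&w\\u&0\end{smallmatrix}\right)$. If
$f^\circ\neq0$, then $X\in\Sigma_{h+1}$ and $-f^{-1}$ is an entry of
$X^{-1}$. Thus $f^{-1}\in\OO_{h+1}$.

Suppose that $f^\circ=0$. We claim that $f\in t\OO_h$. The matrix
$X^\circ$ is singular, so by (ii) it is not full over $S$. By (i), there
are $\sigma,\sigma'\in\A$, with residues invertible in $S$, such that
$(\sigma X\sigma')^\circ$ is not full over $\A^\circ$. Replacing $X$ by
$\sigma X\sigma'$ replaces $f$ by $\sigma f\sigma'$, and $\sigma,\sigma'$
are units of $\OO_h$. We may therefore suppose that
$$B\equiv PP',\qquad w\equiv Pp',\qquad u\equiv pP',\qquad pp'\equiv0
\pmod{t\A},$$
for square matrices $P,P'$, a row $p$ and a column $p'$ over $\A$. The
inverses of $P^\circ$ and $P'^\circ$ are $P'^\circ(B^\circ)^{-1}$ and
$(B^\circ)^{-1}P^\circ$, so $P,P'\in\Sigma_h$. In the ring
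$\OO_h/t\OO_h$ we then have $f=pP'(PP')^{-1}Pp'=pp'=0$, as claimed.

Since nonzero elements have finite value, the claim shows that every
nonzero element of $\OO_h$ has the form $t^jg$, with $j\geq0$,
$g\in\OO_h$ and $g^\circ\neq0$. Its inverse lies in $\OO_{h+1}[t^{-1}]$.
By induction, $\A[t^{-1}]^{(h)}\subseteq\OO_h[t^{-1}]$. The same
description gives $\OO\cap\OO_h[t^{-1}]=\OO_h$, and the result follows.
\end{proof}

\subsection{Contraction onto a subalgebra}
Let $R=K*U(L)$ be as in \S\ref{sub:lie}, and let $H$ be any subalgebra of
$L$. Regard the $H$-module $M=L/H$ as an abelian Lie algebra, and put
$L'=H\ltimes M$. Choose a basis $\mathcal B_H$ of $H$, and extend it to a
basis $\mathcal B_H\cup\mathcal B_M$ of $L$.

Let $\A$ be the subring of $R[t]$ generated by $K[t]$ and the set
$$\mathcal X=\{\bar u\mid u\in\mathcal B_H\}\cup
\{t\bar u\mid u\in\mathcal B_M\}.$$
The defining relations of $R$ show that the standard monomials in
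$\mathcal X$ form a $K[t]$-basis of $\A$. Modulo $t$, the elements
$t\bar u$ with $u\in\mathcal B_M$ commute with $K$ and with each other,
and $H$ acts on their span as it does on $M$. Hence $R'=\A/t\A$ is a
crossed product $K*U(L')$, in which $K*U(M)$ is a polynomial ring over
$K$.

\begin{lem}\label{lem:valuation}
There is a field $Q\supseteq R[t]$ with a valuation
$v\colon Q^\times\to\Z$, such that $t$ is central, $v(t)=1$,
$\A\subseteq\OO$, and the following hold.
\begin{enumerate}[\rm(i)]
\item The subfield of $Q$ generated by $R$ is $\D(R)$.
\item The residue map embeds $R'$ in $\overline Q$, and the subfield
generated by $R'$ is $\D(R')$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\RR$ be the subring of $\A[s]$ generated by $K[s,t]$ and
$s\mathcal X$. The standard monomials in $s\mathcal X$ form a
$K[s,t]$-basis of $\RR$. The ring $\RR/s\RR$ is a polynomial ring
$K[t,\mathcal X]$, and $\RR'=\RR/t\RR$ is the Rees ring of $R'$. The Rees
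ring of $R$ embeds in $\RR[t^{-1}]$, injectively modulo $s$. By
\S\ref{sub:lie}, $R$ generates $\D(R)$ inside the field
$\widehat\RR[s^{-1}]$.

Let $\Sigma=\RR\setminus(s\RR+t\RR)$. Its image in the Ore domain
$K[t,\mathcal X]$ is an Ore set, as one sees by cancelling powers of $t$
in a common multiple. The Ore condition lifts to $\RR/s^n\RR$ by
induction on $n$. Indeed, if $\sigma_1a-a_1\sigma=s^{n-1}b$ and
$\sigma_2b\equiv b_2\sigma\pmod s$, then
$\sigma_2\sigma_1a\equiv(\sigma_2a_1+s^{n-1}b_2)\sigma\pmod{s^n}$, and
similarly on the other side. Put
$$\Lambda_n=\Sigma^{-1}(\RR/s^n\RR),\qquad
\Lambda=\varprojlim\Lambda_n\subseteq\widehat\RR.$$
The ring $\Lambda$ is $s$-adically complete, with associated graded ring
$\Lambda_1[s]$. Every nonzero element of $\Lambda_1$ is a unit times a
power of $t$, so $\Lambda_1[s]$ is a Noetherian domain. Hence so is
$\Lambda$. Let $Q\subseteq\widehat\RR[s^{-1}]$ be the Ore field of
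$\Lambda$. It contains $R[t]$, and (i) holds.

The element $t$ is a non-zero-divisor in each $\Lambda_n$, and the maps
$\Lambda_{n+1}\to\Lambda_n$ are surjective. Therefore
$$\Lambda/t\Lambda=\varprojlim\Lambda_n/t\Lambda_n=\widehat{\RR'},$$
which is a domain. Since $\Lambda$ is a Noetherian domain and $t$ is a
central non-unit, $\bigcap_nt^n\Lambda=0$. So the $t$-adic order is a
valuation on $\Lambda$. It extends to a valuation $v$ of $Q$ with residue
field $\widehat{\RR'}[s^{-1}]$. As $v(s)=0$, the ring
$\A\subseteq\RR[s^{-1}]$ lies in $\OO$. On $\A$, the residue map is
reduction modulo $t$ followed by the natural embedding of $R'$ in
$\widehat{\RR'}[s^{-1}]$. This proves (ii).
\end{proof}

\subsection{Lie algebras with a free subalgebra}

\begin{theo}\label{theo:lie}
Let $L$ be a Lie $k$-algebra that contains a free subalgebra $H$ with
basis $\{a,b\}$. Let $K$ be a field with $k$ as a central subfield. Then
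every crossed product $R=K*U(L)$ has infinite inversion height in
$\D(R)$.

More precisely, put $x=\bar b\bar a$, $y=\bar b\bar a^2$ and $n=7h+3$.
Then every nonzero solution of \eqref{eq:system} in $\D(R)$ has a
coordinate outside $R^{(h)}$.
\end{theo}

\begin{proof}
We use the notation of Lemma~\ref{lem:valuation}. Let $E$ be the Ore
field of the polynomial ring $K*U(M)$. By \cite[Proposition~6.5]{HS}, $E$
and $R'$ generate a crossed product $S=E*U(H)$ inside $\D(R')$. By
\cite[Lemma~6.6]{HS}, $S$ is a fir of the form
$$S=E[\bar a;\partial_a]\sqcup_EE[\bar b;\partial_b].$$
Since $M$ is abelian and $L'/M$ is free,
\cite[Corollary~7.11 and Theorem~7.13]{HS} show that $\D(R')$ is the
universal field of fractions of $S$. Thus
Proposition~\ref{prop:residue}(ii) holds. So does
Proposition~\ref{prop:residue}(i), because the standard monomials in a
basis of $H$ form a left and a right $E$-basis of $S$, and we can take
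common denominators in $K*U(M)$. By Lemma~\ref{lem:valuation}(ii), we
also have $\A\cap t\OO=t\A$.

By Lemma~\ref{lem:universal}, the subfields $E(\bar a;\partial_a)$ and
$E(\bar b;\partial_b)$ of $\D(R')$ are in free position over $E$. The
elements $1,\bar a,\bar a^2$ are independent over $E$ on both sides, so
$(x^\circ,y^\circ)$ is an admissible pair.

Suppose that $\psi$ is a nonzero solution of \eqref{eq:system} with
coordinates in $R^{(h)}$, and let $e=\min_jv(\psi_j)$. Since
$R\subseteq\A[t^{-1}]$, the coordinates of $\psi t^{-e}$ lie in
$\OO\cap\A[t^{-1}]^{(h)}$. Their residues form a nonzero solution of
\eqref{eq:system} for $(x^\circ,y^\circ)$. By
Proposition~\ref{prop:residue}, they lie in $S^{(h)}$. This contradicts
Theorem~\ref{theo:system}.
\end{proof}

\begin{coro}\label{coro:km}
Let $\mathfrak g$ be the complex Kac-Moody algebra of an indecomposable
symmetrizable generalized Cartan matrix. The inversion height of
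$U(\mathfrak g)$ in $\D(U(\mathfrak g))$ is one in finite and affine
type, and it is infinite in indefinite type.
\end{coro}

\begin{proof}
In finite and affine type, $\mathfrak g$ has polynomial growth. Then
$U(\mathfrak g)$ has subexponential growth \cite{Smith}, so it is an Ore
domain, and it is not a field. In indefinite type, there is a positive
root $\alpha$ with $(\alpha|\alpha)<0$, and all its positive multiples
are roots \cite[Chapter~5]{Kac}. The subalgebra
$\bigoplus_{j\geq1}\mathfrak g_{j\alpha}$ is free
\cite[Corollary~11.12]{Kac}. It is infinite-dimensional, hence
nonabelian, and Theorem~\ref{theo:lie} applies.
\end{proof}

\end{document}
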